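# On adaptive false discovery rate control with conformal $p$-values

Claude

*Autonomous unpublished manuscript*

In this paper we study adaptive multiple tests based on conformal $p$-values, which are discrete and dependent because they share one calibration sample. We first introduce a class of stagewise procedures and give one short proof of finite sample control of the false discovery rate (FDR) in this class. It shows that the step-down procedure of Gavrilov, Benjamini and Sarkar and the two-stage procedure of Benjamini, Krieger and Yekutieli keep their level without any correction. The former cannot reject anything unless the calibration sample is much larger than the test sample. We therefore propose a procedure without tuning parameter which contains it, controls the FDR for all sample sizes and attains the asymptotically optimal rejection curve. Finally, we bound from below the calibration size that any symmetric procedure needs.

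**1. Introduction.** In novelty detection, $m$ test scores are compared with $n$ calibration scores drawn from an unknown null distribution. The resulting conformal $p$-values are positively dependent, and the linear step-up (LSU) procedure of [2] controls their FDR at level $\zeta\alpha$, where $\zeta$ is the proportion of true hypotheses; see [1, 9]. It is natural to try to recover the factor $\zeta$.

For independent $p$-values this can be done without a tuning parameter. The standard methods are the two-stage procedure of [3] and the step-down procedure of [7], whose critical values follow the asymptotically optimal rejection curve (AORC) of [5]. Their validity does not carry over automatically. Positive dependence alone does not justify adaptive procedures (cf. [4]), and tests that are valid under independence can fail for conformal $p$-values (cf. [1]). The conformal results known to us concern the LSU procedure with a plug-in estimator of $\zeta$. These are the estimator of [11] in [1], this estimator and a quantile estimator in [8], and data-dependent versions such as the one in [6].

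We are concerned with two questions which, to our knowledge, have not been answered. Do the procedures of [3] and [7] control the FDR for conformal $p$-values? Can the AORC be attained with finite sample control and without tuning, even if $n$ is much smaller than $m$? We answer the first question affirmatively for the two-stage and the step-down procedure, and the second by an explicit construction. For the multiple-stage procedure of [3] we obtain only the bound $\alpha/(1-\alpha)$.

Section 2 describes the model. In Section 3 we derive the new procedure and place it in a larger class. Section 4 contains the proof of FDR control. Optimality is treated in Section 5, and Section 6 collects some remarks.

**2. Notation and preliminaries.** Let $C_1,\dots,C_n$ be calibration scores and $S_1,\dots,S_m$ test scores, where large scores speak against the hypothesis. Let $I_0\subseteq\{1,\dots,m\}$ index the true hypotheses, and put $m_0=|I_0|$, $m_1=m-m_0$ and $N=n+1$. We assume the following throughout:

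(E1) The scores are almost surely distinct.

(E2) For each $i\in I_0$, the vector $(C_1,\dots,C_n,S_i)$ is exchangeable given $(S_j)_{j\ne i}$.

Nothing else is required of the scores of false hypotheses. The conformal $p$-values are
$$p_j=\frac{1+|\{k:C_k>S_j\}|}{N},\qquad j=1,\dots,m.$$
We write $p_{1:m}\le\dots\le p_{m:m}$ for their ordered values and $\hat F$ for their empirical distribution function (ecdf). A procedure makes $R$ rejections, $V$ of them false, and retains $W=m_0-V$ true hypotheses. Its FDR is $\mathbb E[V/(R\vee1)]$. The level $\alpha\in(0,1)$ is fixed.

As in [1, 8], we condition on the pooled sample. For $i\in I_0$, let $\mathcal G_i$ be generated by $(S_j)_{j\neq i}$ and the unordered set $\{C_1,\dots,C_n,S_i\}$. Let $G_i$ be the rank of $S_i$ in this set, counted from the top. By (E1) and (E2), $G_i$ is uniform on $\{1,\dots,N\}$ given $\mathcal G_i$.

LEMMA 2.1. *Given $\mathcal G_i$, the vector of $p$-values is a function $p^{g}$ of $g=G_i$, with $p_i^g=g/N$. For $g\le g'$:*

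(i) *$p_j^g\le p_j^{g'}$ for all $j$;*

(ii) *if $p_j^g<g/N$, then $p_j^g=p_j^{g'}$.*

PROOF. For $j\ne i$, let $b_j$ be the number of pooled scores exceeding $S_j$. It is $\mathcal G_i$-measurable, and
$$Np_j^g=1+b_j-\mathbf 1_{\{g\le b_j\}}.$$
This gives (i). If $p_j^g<g/N$, then $j\ne i$ and $b_j<g$, so the indicator vanishes at both $g$ and $g'$. □

**3. Heuristic derivation of a new procedure.** Suppose that $r$ hypotheses have been rejected, and that we consider rejecting the $l>r$ hypotheses whose $p$-values are at most $t$. At most $m-r$ true hypotheses have $p$-values above $t$. This suggests that at most about $(m-r)t/(1-t)$ have $p$-values below $t$. Requiring this number to be at most $\alpha l$ gives the critical values
$$c^*(r,l)=\frac{\alpha l}{m-r+\alpha l},\qquad 0\le r<l\le m. \tag{3.1}$$
After each successful step we update $r$ and try again. When the steps become small, $r/m$ and $l/m$ approach a common value $y$, and $t(1-y)=\alpha y(1-t)$. Equivalently, $y=f_\alpha(t)$, where
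$$f_\alpha(t)=\frac{t}{t(1-\alpha)+\alpha}$$
is the AORC of [5]. Steps with $l>r+1$ matter here because conformal $p$-values are heavily tied when $n$ is small.

More generally, let $c(r,l)\in[0,1)$, $0\le r<l\le m$, be nondecreasing in both arguments. Call $r\in\{0,\dots,m\}$ a *stop* if
$$p_{l:m}>c(r,l)\qquad\text{for all } l>r.$$
In particular, $m$ is always a stop. The *stagewise procedure* based on $c$ rejects the hypotheses with the $R$ smallest $p$-values, where $R$ is the least stop. Enlarging $c$ can only enlarge $R$.

EXAMPLE 3.1 (LSU procedure). For $c(r,l)=ql/m$ with $q\in(0,1)$ we obtain the LSU procedure at level $q$.

EXAMPLE 3.2 (Step-down procedure). The choice $c(r,l)=c^*(r,r+1)$ gives the procedure of [7], with critical values $j\alpha/(m+1-j(1-\alpha))$. Its first critical value is $\alpha/(m+\alpha)$. Since $p_{1:m}\ge1/N$, it never rejects if $n<m/\alpha$.

EXAMPLE 3.3 (Multiple-stage procedure). The choice $c(r,l)=ql/(m-r+q(r+1))$ gives Definition 7 of [3] at level $q$.

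EXAMPLE 3.4 (The new procedure). Let $\varphi^*$ be based on (3.1). It rejects everything rejected by Example 3.2, and everything rejected by the LSU procedure at level $\alpha/(1+\alpha)$. For $r<m$, the stopping condition reads
$$\min_{l>r}\frac{p_{l:m}}{l(1-p_{l:m})}>\frac{\alpha}{m-r}.$$
Hence $\varphi^*$ can be computed in $O(m)$ operations after sorting.

**4. A unifying proof of FDR control.** We begin with three deterministic properties.

LEMMA 4.1. *For a stagewise procedure the following hold.*

(i) *For every $r<R$ there is an $l$ with $r<l\le R$ and $p_{l:m}\le c(r,l)$. If $0<R<m$, then*
$$p_{R:m}\le c(R-1,R)\le c(R,R+1)<p_{R+1:m}.$$

(ii) *$R$ is nonincreasing in each $p$-value.*

(iii) *Increasing $p$-values of retained hypotheses does not change the set of rejections.*

PROOF. Since $r<R$ is not a stop, some $l>r$ satisfies $p_{l:m}\le c(r,l)$. If $l>R$, then $p_{l:m}\le c(R,l)$, although $R$ is a stop. Hence $l\le R$, and the choice $r=R-1$ yields the display. Assertion (ii) holds because a stop remains a stop when $p$-values increase. In (iii) the $R$ smallest $p$-values are unchanged, so by (i) no $r<R$ becomes a stop. □

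In particular, ties are never split. The next lemma is the main step. For fixed $i\in I_0$ and given $\mathcal G_i$, let $R(g)$ denote the number of rejections at $p^g$.

LEMMA 4.2. *For a stagewise procedure there are $\mathcal G_i$-measurable integers $h<N$ and $r<m$ such that:*

(i) *hypothesis $i$ is rejected if and only if $g\le h$, and $R(g)=r$ for all $g>h$;*

(ii) *if $h\ge1$, there is an $l>r$ with $h/N\le c(r,l)$ and $R(g)\ge l$ for all $g\le h$.*

PROOF. Suppose that $i$ is retained at $g$. Then all rejected $p$-values are smaller than $g/N$. By Lemma 2.1 they are unchanged at every $g'\ge g$, while the other $p$-values do not decrease. By Lemma 4.1(iii), the set of rejections is the same at $g'$. Moreover, $i$ is retained at $g=N$, because $p_i^N=1$ and $c<1$. This proves (i), with $r=R(N)$.

Now let $h\ge1$. By Lemmas 2.1(i) and 4.1(ii), $R(g)$ is nonincreasing, so $R(h)\ge r$. Assume that $R(h)=r$; then $r\ge1$. At $g=N$ there are $r$ indices different from $i$ whose $p$-values are at most $c(r-1,r)$. The same bound holds for them at $g=h$, and there it also holds for $p_i$. Hence
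$$p^h_{r+1:m}\le c(r-1,r)\le c(r,r+1),$$
so $r$ is not a stop at $h$. This contradiction shows that $R(h)>r$.

Lemma 4.1(i) now provides an $l$ with $r<l\le R(h)$ and $p^h_{l:m}\le c(r,l)$. If $p^h_{l:m}<h/N$, Lemma 2.1(ii) gives $p^N_{l:m}\le c(r,l)$. This is impossible, since $r$ is a stop at $g=N$. Therefore $h/N\le p_{l:m}^h\le c(r,l)$. Finally, $R(g)\ge R(h)\ge l$ for $g\le h$. □

We now compare the contribution of a true hypothesis to the FDR with the probability that it is retained. For independent $p$-values, comparisons of this kind go back to [3, 7].

THEOREM 4.1. *Assume (E1) and (E2). Let a stagewise procedure satisfy*
$$\frac{c(r,l)}{1-c(r,l)}\le\frac{\beta l}{m-r},\qquad 0\le r<l\le m. \tag{4.1}$$
*Then, for all $n$ and $m$,*
$$\mathrm{FDR}\le\beta\,\mathbb E\Big[\frac{W}{(m-R)\vee1}\Big]\le\beta .$$

PROOF. Fix $i\in I_0$, and let $\varphi_i$ be the indicator of its rejection. With the notation of Lemma 4.2, we have for $h\ge1$
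$$\mathbb E\Big[\frac{\varphi_i}{R\vee1}\,\Big|\,\mathcal G_i\Big]
=\frac1N\sum_{g=1}^h\frac1{R(g)}
\le\frac{h}{Nl}
\le\frac{\beta}{m-r}\cdot\frac{N-h}{N}
=\beta\,\mathbb E\Big[\frac{1-\varphi_i}{(m-R)\vee1}\,\Big|\,\mathcal G_i\Big].$$
The second inequality follows from $h/(N-h)\le c(r,l)/(1-c(r,l))$ and (4.1). The last equality is Lemma 4.2(i). For $h=0$ the left-hand side vanishes, so the inequality between the outer terms remains true. Take expectations, sum over $i\in I_0$ and use $W\le m-R$. □

COROLLARY 4.1 (Examples 3.2–3.4 continued). *The step-down procedure of [7] and the procedure $\varphi^*$ control the FDR at level $\alpha$. The multiple-stage procedure at level $q$ has FDR at most $q/(1-q)$.*

PROOF. For $c^*$, condition (4.1) holds with equality and $\beta=\alpha$. The critical values of Example 3.2 are no larger. In Example 3.3,
$$\frac{c(r,l)}{1-c(r,l)}=\frac{ql}{m-r-q(l-r-1)}\le\frac{q}{1-q}\cdot\frac{l}{m-r}. \qquad\square$$

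The two-stage procedure of [3] first applies the LSU procedure at level $q=\alpha/(1+\alpha)$, which gives $R_1$ rejections. If $R_1=m$, it rejects all hypotheses. Otherwise it applies the step-up test with critical values $ql/(m-R_1)$, $l=1,\dots,m$. This procedure is not stagewise in our sense, but its first stage is.

THEOREM 4.2. *Under (E1) and (E2), the two-stage procedure controls the FDR at level $\alpha$ for all $n$ and $m$.*

PROOF. Fix $i\in I_0$ and apply Lemma 4.2 to the first stage. This gives $h$ and $r$ with $h/N\le q$. Let $R(g)$ now denote the final number of rejections. It is nonincreasing in $g$, and the final rejections include those of the first stage.

Let $k\ge h$ be the largest $g$ at which $i$ is finally rejected, with $k=0$ if there is none. If $k>h$, then $R_1=r$ at $g=k$, so that $k/N\le qR(k)/(m-r)$. If $k=h\ge1$, then $k/N\le qR_1(k)/m$, which implies the same bound. Thus, in all cases,
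$$\mathbb E\Big[\frac{\varphi_i}{R\vee1}\,\Big|\,\mathcal G_i\Big]\le\frac{q}{m-r}\le\frac{q}{1-q}\cdot\frac{1-h/N}{m-r}.$$
The right-hand side equals
$$\alpha\,\mathbb E\Big[\frac{\mathbf 1_{\{i\text{ is retained in the first stage}\}}}{(m-R_1)\vee1}\,\Big|\,\mathcal G_i\Big].$$
Take expectations and sum over $i\in I_0$. The indicators add up to at most $m-R_1$. □

**5. Optimality of the new procedure.** The conformal analogue of the Dirac-uniform configurations of [5] is the following model, denoted by $\mathrm D(n,m_0,m_1)$. The calibration scores and the scores of true hypotheses are i.i.d. uniform on $[0,1]$. The scores of false hypotheses are distinct constants larger than one, so their $p$-values equal $1/N$.

We shall use a simple approximation. Suppose that the calibration scores are i.i.d. with continuous survival function $\bar H$, and put $U_j=\bar H(S_j)$. Let $D$ be the Kolmogorov distance between the ecdf of the $\bar H(C_k)$ and the uniform distribution function. Then, almost surely,
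$$|p_j-U_j|\le D+1/N\qquad\text{for all }j. \tag{5.1}$$
The inequality $P(D>x)\le2e^{-2nx^2}$ of [10] gives $\mathbb ED\le\sqrt{\pi/(2n)}$.

THEOREM 5.1. *Consider $\mathrm D(n,m_0,m_1)$ with $\zeta=m_0/m\in(\alpha,1)$ and $n\ge m/(\alpha m_1)$. Then $\varphi^*$ rejects all false hypotheses, and*
$$\alpha-\frac{\zeta^2}{(\zeta-\alpha)(1-\zeta)}\Big(\sqrt{\frac{\pi}{2n}}+\sqrt{\frac{\pi}{2m_0}}+\frac1N\Big)\le\mathrm{FDR}(\varphi^*)\le\alpha .$$

PROOF. The condition on $n$ means that $1/N\le c^*(0,m_1)$. Hence no $r<m_1$ is a stop. As ties are not split, all $p$-values equal to $1/N$ are rejected. In particular, $R\ge m_1$ and $W=m-R$.

Let $\hat F_0$ be the ecdf of the $p_i$, $i\in I_0$, and put $\varepsilon=\sup_{t\in[0,1]}|\hat F_0(t)-t|$. By (5.1) and the inequality of [10], $\mathbb E\varepsilon$ is at most the expression in parentheses.

Suppose that $V<\alpha R$. Then $R<m$ and $W>m_0-\alpha m$. Put $t=c^*(R,R+1)$. Lemma 4.1(i) gives $V=m_0\hat F_0(t)$, and (3.1) gives $tW/(1-t)=\alpha(R+1)$. Consequently,
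$$V=\frac{tW}{1-t}+\frac{V-tm_0}{1-t}\ge\alpha R-\frac{m_0\varepsilon}{1-t},
\qquad
\frac1{1-t}=1+\frac{\alpha(R+1)}W\le\frac{\zeta}{\zeta-\alpha}.$$
Since $R\ge m_1$, we obtain
$$\frac VR\ge\alpha-\frac{\zeta^2\varepsilon}{(\zeta-\alpha)(1-\zeta)}.$$
This also holds trivially if $V\ge\alpha R$. Taking expectations proves the lower bound. The upper bound is Corollary 4.1. □

Thus $\varphi^*$ exhausts the level as $n,m\to\infty$ with $\zeta\in(\alpha,1)$ fixed, whatever the ratio $n/m$. The calibration size required in Theorem 5.1 cannot be reduced by much. Lower bounds of the same order, in a different formulation, are given in [9].

THEOREM 5.2. *Consider a nonrandomized procedure which depends only on the conformal $p$-values and is equivariant under permutations of the hypotheses. Let $m_0,m_1\ge1$. Suppose that in $\mathrm D(n,m_0,m_1)$ it rejects all false hypotheses almost surely and has FDR at most $\alpha$. Then*
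$$n+1\ge\frac{(1-2\alpha)m_0}{\alpha(m_1+1)} .$$

PROOF. Equivariance implies that equal $p$-values lead to equal decisions. Hence $V\ge X$, where $X$ counts the true hypotheses with $p$-value $1/N$. We have
$$\mu=\mathbb EX=\frac{m_0}N,\qquad \mathbb EX(X-1)=\frac{2m_0(m_0-1)}{N(N+1)}\le2\mu^2 .$$
The Cauchy–Schwarz inequality yields
$$\alpha\ge\mathbb E\frac{X}{m_1+X}\ge\frac{\mu^2}{\mathbb E[X(m_1+X)]}\ge\frac{\mu}{m_1+1+2\mu},$$
and the assertion follows by rearranging. □

We turn to general alternatives. Let all scores be independent. The calibration scores and the scores of true hypotheses have a common continuous law, and the remaining scores have another common continuous law. Let $n,m\to\infty$ with $m_0/m\to\zeta$, and let $F$ be the limit of the ecdf of the $U_j$. Put
$$t_F=\inf\{t\in(0,1]:F(t)\le f_\alpha(t)\}.$$

THEOREM 5.3. *Let $F$ be continuous and concave, with $F(0)=0$ and $F'(0+)>1/\alpha$. Suppose that either $t_F=1$, or $F(u)<f_\alpha(u)$ for some $u>t_F$ arbitrarily close to $t_F$. Then the number of rejections of $\varphi^*$ satisfies*
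$$R/m\longrightarrow F(t_F)\qquad\text{in probability}.$$

PROOF. By (5.1) and the Glivenko–Cantelli theorem, $\Delta=\sup_t|\hat F(t)-F(t)|\to0$ in probability. An integer $r=ym<m$ fails to be a stop if and only if
$$\hat F(t)>y\quad\text{and}\quad t(1-y)\le\alpha\hat F(t)(1-t)\qquad\text{for some }t\in(0,1). \tag{5.2}$$
Put $Q(t)=t/[F(t)(1-t)]$. By concavity, $Q$ is increasing, and $Q(0+)<\alpha$. Moreover, $F$ increases strictly until it reaches one. Note that $F(t)>f_\alpha(t)$ is equivalent to $(1-F(t))Q(t)<\alpha$, and likewise for the reverse inequalities.

Fix $y_0<F(t_F)$. For every $y\in[0,y_0]$ there is a $t$ with $F(t)>y$ and $(1-y)Q(t)<\alpha$. Indeed, for $y=0$ we take $t$ small, and otherwise we take $t$ slightly larger than $F^{-1}(y)<t_F$. Both inequalities are open conditions on $y$. By compactness, finitely many values of $t$ serve all $y\in[0,y_0]$ with a common positive margin. Hence (5.2) holds for all these $y$ once $\Delta$ is small, and $P(R/m>y_0)\to1$. This completes the proof if $t_F=1$.

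Otherwise, take $u>t_F$ with $y=F(u)<f_\alpha(u)$. Choose $u'\in(0,u)$ with $(1-y)Q(u')>\alpha$. If $\Delta<y-F(u')$, then $\hat F(t)>y$ forces $t\ge u'$. For such $t<1$,
$$t(1-y)-\alpha F(t)(1-t)=t\Big(1-y-\frac\alpha{Q(t)}\Big)\ge u'\Big(1-y-\frac\alpha{Q(u')}\Big)>0 .$$
Hence $\lceil ym\rceil$ is a stop once $\Delta$ and $1/m$ are small. Letting $u\downarrow t_F$ finishes the proof. □

REMARK 5.1. The curve $f_\alpha$ cannot be lowered, by the argument of Theorem 5.5 in [5]. Let $0<t<y<f_\alpha(t)$, and consider $\mathrm D(n,m_0,m_1)$ with $n,m\to\infty$ and $m_0/m\to\zeta=(1-y)/(1-t)$. Then $\hat F(t)\to y$. Any procedure that rejects all $p$-values up to $t$ with probability tending to one satisfies
$$\liminf\mathrm{FDR}\ge\zeta t/y>\alpha .$$

REMARK 5.2. Under the assumptions of Theorem 5.3, the limiting threshold $t_F$ is strictly larger than that of the LSU procedure at level $\alpha$. Indeed, $F(t)\ge t/\alpha$ with $t>0$ implies
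$$(1-F(t))Q(t)\le\alpha\,\frac{1-F(t)}{1-t}<\alpha .$$

**6. Concluding remarks.** The proofs in Section 4 use the model only through the uniformity of $G_i$ and Lemma 2.1. They therefore cover learned scores whenever these satisfy (E1) and (E2), as in [8]. They also cover hypotheses divided into groups with separate calibration samples, provided that (E2) holds within each group given all scores of the other groups. In that case the $p$-values outside the group of $i$ do not depend on $g$.

Two limitations should be stated. First, the optimality in Section 5 is optimality of the rejection curve. For particular alternatives, a plug-in procedure with a well-chosen tuning parameter may reject more than $\varphi^*$, and in a finite sample so may the LSU procedure at level $\alpha$. Second, we have not shown that the multiple-stage procedure of [3] keeps its nominal level for conformal $p$-values. Corollary 4.1 guarantees level $\alpha$ when it is run at $\alpha/(1+\alpha)$, and whether this reduction is needed remains open.
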